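\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\nd}{\noindent}

\begin{document}

\title{\bf Optimal Gain of Regularity for the KP-I Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\nd We determine how much regularity a solution of the KP-I equation gains from the decay of its initial data $\phi$. If $\phi$, $\phi_x$ and $(1+\sqrt{x_+}+|y|)^m\phi$ are square integrable, then at every positive time of its existence the solution has, locally in $L^2$, $m$ derivatives in $x$ and $m/2$ derivatives in $y$. The weight and both exponents are optimal, and no smallness is assumed. In particular, every finite energy solution with rapidly decaying data is $C^\infty$ in space for all $t\neq0$.
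\end{abstract}

\section{Introduction}

The equations of Kadomtsev and Petviashvili \cite{KP} extend the KdV equation to long waves which vary slowly in a transverse direction. We are concerned with the regularity of real solutions of the KP-I equation
\begin{align}
&u_t+u_{xxx}+6uu_x-3\partial_x^{-1}u_{yy}=0,\qquad (x,y)\in\R^2,\label{kp}\\
&u(x,y,0)=\phi(x,y).\label{data}
\end{align}
The function $6u(x-t,\sqrt3\,y,t)$ solves the equation in the form used in \cite{LSV}.

The Cauchy problem is well understood at low regularity. Ionescu, Kenig and Tataru \cite{IKT} proved global well-posedness in the energy space. Local well-posedness in the anisotropic space $H^{s,0}$ is due to Guo, Peng and Wang \cite{GPW} for $s=1$ and to Guo \cite{Gu} for $s>1/2$. Guo and Molinet \cite{GM} proved unconditional uniqueness for $s>3/4$.

For the KdV equation, decay of the data on the right is converted into smoothness of the solution. Cohen \cite{Co} showed this by inverse scattering. Kato \cite{Ka}, Kruzhkov and Faminskii \cite{KF}, and Craig, Kappeler and Strauss \cite{CKS} used weighted energy estimates, which work because all singularities travel to the left. The same is true of the KP-II equation, for which Levandosky \cite{Le} obtained an infinite gain of regularity; see also Isaza, Linares and Ponce \cite{ILP}.

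For KP-I, singularities travel in all directions and much less is known. Local smoothing estimates for the linear flow were used by Colliander, Kenig and Staffilani \cite{CKSt}. Solutions with small, regular and localized data were studied in \cite{FS}, \cite{HIT} and \cite{DLP}. The closest result to ours, and the strongest gain of regularity for \eqref{kp} that we know of, is the theorem of Levandosky, Sep\'ulveda and Vera Villagr\'an \cite{LSV}. They assume that $\phi_{xxx},\partial_x^{-1}\phi_{yy}\in H^1$, $\phi\in H^L$ and $x_+^{L/2}\partial_x^L\phi\in L^2$ for some $L\ge2$. They obtain $2L-1$ derivatives in $x$ at every positive time, and $2L$ at almost every time. The gain is thus limited by the regularity of the data, however fast they decay, and no pure $y$ derivative is gained.

In this paper we remove both limitations. The bicharacteristics indicate what to expect. A linear wave of frequency $(\xi,\eta)$ which reaches the origin at time $t>0$ starts from
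\[
x=3t(\xi^2-\eta^2/\xi^2),\qquad y=6t\eta/\xi .
\]
At that point $\sqrt{x_+}+|y|\ge c_t(|\xi|+|\eta|^{1/2})$. So one power of this weight should be worth one derivative in $x$ and half a derivative in $y$.

\medskip
\nd{\it Definition.} Write $z=(x,y)$, $\zeta=(\xi,\eta)$, and set
\[
\rho(z)=1+\sqrt{x_+}+|y|,\qquad [\zeta]=|\xi|+|\eta|^{1/2},\qquad \Omega_R=\{x<R^2,\ |y|<R\}.
\]
The spaces $H^{s,0}$, $H^{0,s}$ and $H^{(m,m/2)}$ consist of the $f$ for which $\langle\xi\rangle^s\widehat f$, $\langle\eta\rangle^s\widehat f$ and $(1+[\zeta])^m\widehat f$, respectively, lie in $L^2$. We let $E^n=\{f\in H^{n,0}:\partial_x^{-1}f_y\in H^{n-1,0}\}$, so that $E^1$ is the energy space.

\medskip
\nd{\bf Gain of Regularity Theorem.} {\it Let $u\in C([0,T];H^{1,0})$ solve \eqref{kp}--\eqref{data}, and suppose that $\rho^m\phi\in L^2(\R^2)$ for some real $m>0$. Then
\[
\sup_{t_0\le t\le T}\|\chi u(t)\|_{H^{(m,m/2)}}<\infty
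\]
for all $t_0\in(0,T]$ and $\chi\in C_0^\infty(\R^2)$. If $\rho^m\phi\in L^2$ for all $m$, then $u(t)\in C^\infty(\R^2)$ for $0<t\le T$.}

\medskip
\nd{\bf Remarks.}
\begin{enumerate}[(1)]
\item No decay is needed as $x\to-\infty$. If $\phi\in E^1$, then $T$ is arbitrary. By the symmetry $(x,t)\to(-x,-t)$, finite energy data which decay rapidly in all directions give solutions which are smooth in space for all $t\ne0$.
\item For $m\ge1$ neither $m$ nor $m/2$ can be increased. Faster decay in one variable does not make up for slower decay in the other (Theorem \ref{sharp}).
\item The theorem does not contain that of \cite{LSV}, which needs no decay in $y$ and whose estimates are global in $y$. However, some new hypothesis is necessary. For $L\geq3$ there are data satisfying the hypotheses of \cite{LSV}, and decaying rapidly as $x\to+\infty$, whose solution at a given time has no more than $2L$ derivatives in $x$ and $L$ in $y$. See the end of section 6.
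\item The $C^\infty$ statement also holds in $H^{s,0}$ for all $s>1/2$ (Theorem \ref{main}). We make no claim about regularity in $t$.
\end{enumerate}

We do not use weighted energy estimates. A weight in $y$ brings in $\partial_x^{-1}\partial_y$, and high powers of this operator cannot be applied to $uu_x$. Instead we show that if $\phi$ is supported in $\Omega_R$, then $u(t)$ has locally almost no frequencies with $[\zeta]\gg R$, with bounds that depend on $\phi$ only through $\|\phi\|_{L^2}$. The theorem follows by truncating the data.

The frequency bound comes from the Lax pair of Dryuma \cite{Dr}. We use the Jost solutions, the solutions normalized on one side in $y$, and the triangular relations between them. These belong to the inverse scattering theory of Manakov \cite{Ma}, Fokas and Ablowitz \cite{FA}, Zhou \cite{Zh}, and Boiti, Pempinelli and Pogrebkov \cite{BPP}. For KdV, analytic continuation in the spectral parameter for data supported on a half-line was exploited by Rybkin \cite{Ry}. We do not solve an inverse problem, and we allow lumps and spectral singularities. We show that the one-sided solution remains an entire function of the spectral parameter for $t>0$, and that it is close to a plane wave in two sectors around the real axis. The Lax equation, taken for all large values of the parameter at once, then behaves like an elliptic system for $u$.

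Section 2 collects facts on existence and constructs the Jost solutions. Section 3 relates them to the entire solution, and section 4 estimates the error terms in this relation. Section 5 proves the frequency bound by induction. Section 6 contains the main theorem and the proof of its optimality.

\section{Existence of solutions and Jost solutions}

We use the following known results.

\begin{theorem}\label{wp}
{\rm(a)} Let $1/2<s\le1$ and $A>0$. There is $T_A>0$ such that the solution map extends continuously from smooth data to the ball of radius $A$ in $H^{s,0}$, with values in $C([0,T_A];H^{s,0})$. On this ball
\[
\sup_{0\le t\le T_A}\|u_1(t)-u_2(t)\|_{H^{s-1,0}}\le C_A\|\phi_1-\phi_2\|_{H^{s-1,0}} .
\]
{\rm(b)} If $\phi\in E^\infty=\bigcap E^n$, there is a unique solution $u\in C(\R;E^\infty)$, and its $L^2$ norm is conserved. For every $T$ the solution map extends continuously to a map $E^1\to C([-T,T];E^1)$.
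\end{theorem}

Part (a) is \cite[Theorem 1.1, Propositions 3.1 and 3.4]{Gu}, following \cite{GPW} for $s=1$. The difference estimate is stated there for small smooth solutions, and the form above follows by scaling and continuity. Part (b) is \cite[Theorem 1.1]{IKT}. By a solution in $C([0,T];H^{s,0})$ we mean one obtained by iterating (a).

\begin{lemma}\label{smooth}
If $\phi\in\partial_xH^\infty(\R^2)$, then $u\in C^1(\R;H^\infty)$ and $\partial_x^{-1}u\in C(\R;H^\infty)$. If $\phi$ also has compact support, then $\langle y\rangle^{3/4}u\in C(\R;H^\infty)$.
\end{lemma}

\begin{proof}
By \cite{IN} there is a local solution in the first class, and it suffices to bound its norms on bounded time intervals. By Theorem \ref{wp}(b), $u$ and $u_y$ are bounded in every $H^{n,0}$, so every $\partial_x^nu$ is bounded in $L^\infty$. We have $(uu_x)_{yy}=(uu_{yy})_x+2u_yu_{xy}$ and
\[
\|u_yu_{xy}\|_{H^{1,0}}\le C\|u_y\|_{L^\infty_yH^1_x}\|u_y\|_{H^{2,0}}\le C(1+\|u_{yy}\|_{H^{1,0}}).
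\]
The energy estimate and Gronwall's inequality therefore bound $u_{yy}$ in $H^{1,0}$. Hence $\nabla u$ is bounded in $L^\infty$, and the usual energy estimate bounds every $H^n$ norm. Duhamel's formula bounds $\partial_x^{-1}u$.

For $w=\min(\langle y\rangle,1/\ep)$, the quantity $Y=\sum_{|\alpha|\le n}\|w\partial^\alpha u\|_2^2$ satisfies $Y'\le C(1+Y)$ uniformly in $\ep$. Indeed, the only terms created by the weight are multiples of $\int ww'\,\partial^\alpha u\,\partial^\alpha\partial_x^{-1}u_y$. So $\langle y\rangle u$ is bounded in every $H^n$, and the last assertion follows by interpolation.
\end{proof}

\nd{\bf Standing assumptions.} Until the end of section 5 we fix $M>0$, $0<t_0\le T$ and a bounded open square $Q$ centered at the origin. We assume that
\begin{equation}\label{standing}
\phi\in\partial_xC_0^\infty(\Omega_R),\qquad\|\phi\|_2\le M,\qquad R\ge1,\qquad Q\subset(-R,R)^2 .
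\end{equation}
Except in section 3, constants may depend on $M,t_0,T,Q$, but not on $R$ or $\phi$.

Let $v=\partial_x^{-1}u_y$. Equation \eqref{kp} says that the operators
\[
\cL=i\partial_y+\partial_x^2+u,\qquad\cM=\partial_t+4\partial_x^3+6u\partial_x+3u_x-3iv
\]
commute. A solution of $\cL\Psi=\cM\Psi=0$ on $\R^2\times[0,T]$ is called a {\it joint solution}. We always write $k=a+ib$ and
\[
\theta(k)=\theta(k;z,t)=i(kx-k^2y+4k^3t).
\]
Conjugation by $e^{\theta(k)}$ turns $\cL$ and $\cM$ into $P_k+u$ and $\cM_k$, where
\begin{align*}
P_k&=i\partial_y+\partial_x^2+2ik\partial_x,\\
\cM_k&=\partial_t+4\partial_x^3+12ik\partial_x^2-12k^2\partial_x+6u(\partial_x+ik)+3u_x-3iv .
\end{align*}
The symbol of $-P_k$ is $p_k(\zeta)=\eta+\xi^2+2k\xi$. For $b\ne0$ let $G_k$ be the Fourier multiplier $1/p_k$. Its kernel is
\begin{equation}\label{kernel}
G_k(x,y)=\frac{i\operatorname{sgn}y}{2\pi}\int_{b\xi y<0}e^{ix\xi-iy(\xi^2+2k\xi)}\,d\xi .
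\end{equation}
The integrand has modulus $e^{-2|b\xi y|}$. So $G_k$ maps $L^1_yH^n_x$ into $\cB^n:=L^\infty_yH^n_x$ with norm at most $1$, holomorphically in $k$. For functions on $Q$ and $N\geq1$ we use the norm
\[
\|F\|_{(N)}=\inf\{\|F_1\|_{L^\infty(Q)}+N^2\|F_2\|_{L^2(Q)}:\ F=F_1+F_2\}.
\]
It satisfies $\|F\|_{L^2(Q)}\lesssim\|F\|_{(N)}\le N^2\|F\|_{L^2(Q)}$ and $\|fF\|_{(N)}\le\|f\|_\infty\|F\|_{(N)}$.

\begin{lemma}\label{jost}
There is $\kappa_0=\kappa_0(M)\ge1$ such that, for $|b|\ge\kappa_0$ and $0\le t\le T$, the operator $G_k(u\,\cdot)$ has norm at most $1/2$ on $L^4(\R^2)$. The solution $\mu(k)\in1+L^4$ of $\mu=1+G_k(u\mu)$ is holomorphic in $k$, and $\mu-1\in C([0,T];\cB^n)$ for all $n$. The function $\psi(k)=e^{\theta(k)}\mu(k)$ is a joint solution. Moreover,
\begin{align}
\|\mu(k)-1\|_{L^4(\R^2)}&\lesssim R^{1/2},\label{mu4}\\
\|\mu(k)-1\|_{(|k|)}&\lesssim|k|^{-1/5}\qquad\text{if }|k|\ge CR,\ |b|\ge|k|^{1/2}.\label{musmall}
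\end{align}
\end{lemma}

\begin{proof}
For fixed $y$, convolution in $x$ with \eqref{kernel} has norm at most $1$ on $L^2$, and at most $|by|^{-1}$ from $L^1$ to $L^\infty$. Interpolation and the Hardy--Littlewood--Sobolev inequality give
\begin{equation}\label{G43}
\|G_kf\|_4\lesssim|b|^{-1/2}\|f\|_{4/3}.
\end{equation}
Since $\|u(t)\|_2\le M$, the first assertion follows.

We have $|p_k|\ge2|b\xi|$, and hence $|\xi|+|\eta|\le C_k\langle\xi\rangle|p_k|$. Both $u$ and $u_t$ are divergences of fields in $C([0,T];H^\infty)$, so $G_ku\in C^1([0,T];H^\infty)$. The Neumann series now defines $\mu$, holomorphically in $k$. Differentiating the integral equation shows that $\mu-1\in C^1([0,T];W^{n,4})$ for all $n$. Then $u\mu\in C([0,T];L^1_yH^n_x)$ by Lemma \ref{smooth}, so $\mu-1\in C([0,T];\cB^n)$.

The function $Z=\cM_k\mu$ lies in $L^4$ and solves $(P_k+u)Z=0$. So $Z-G_k(uZ)$ is an $L^4$ function annihilated by $P_k$. It vanishes, because $p_k$ vanishes only at the origin. Hence $Z=0$, and $\psi$ is a joint solution.

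Let $\Delta_\lambda$ be a Littlewood--Paley projection to $|\xi|\sim\lambda$. Since $\int|p_k|^{-q}d\eta=C_q|b\xi|^{1-q}$ for $q>1$, the Hausdorff--Young inequality gives
\begin{equation}\label{dyadic}
\|\Delta_\lambda G_kf\|_\infty\lesssim|b|^{-1/2}\|f\|_2,\qquad\|\Delta_\lambda G_kf\|_4\lesssim\lambda^{-1/2}\|f\|_2 .
\end{equation}
By Duhamel's formula,
\[
|\widehat u(\zeta,t)|\le\Phi(\xi):=\int|\mathcal F_x\phi(\xi,y)|\,dy+3TM^2|\xi|,\qquad\|\Phi\|_{L^2(-2,2)}\lesssim R^{1/2}.
\]
Therefore $\|\Delta_\lambda G_ku\|_4\lesssim\|\widehat u/p_k\|_{L^{4/3}(|\xi|\sim\lambda)}\lesssim\|\Phi\|_{L^2(|\xi|\sim\lambda)}$. We use this for $\lambda\le1$ and \eqref{dyadic} for $\lambda>1$. The Littlewood--Paley inequality gives $\|G_ku\|_4\lesssim R^{1/2}$, and \eqref{mu4} follows.

Finally let $\ep=|k|^{-6}$, let $\Pi_0$ be a smooth projection to $|\xi|\le\ep$, and put $F=\Pi_0(\mu-1)$. Then
\[
iF_y=-F_{xx}-2ikF_x-\Pi_0u-\Pi_0(u(\mu-1)).
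\]
By \eqref{mu4} and Bernstein's inequality in $x$, both $F$ and $F_y$ are $O(\ep^{1/4}R^{1/2})$ in $L^1_yL^\infty_x$ over every unit interval in $y$. Hence $\|F\|_\infty\lesssim|k|^{-1}$. Let $\|f\|_*=\inf(\|f_1\|_\infty+|k|^2\|f_2\|_4)$ over all decompositions $f=f_1+f_2$ on $\R^2$. Estimate $(1-\Pi_0)G_k(uf_1)$ by the first bound in \eqref{dyadic} for $\lambda\le1/\ep$, and by the second for $\lambda>1/\ep$. Estimate $(1-\Pi_0)G_k(uf_2)$ by \eqref{G43}. With $f=\mu$ we obtain
\[
\|\mu-1\|_*\lesssim|k|^{-1}+|k|^{-1/4}\log|k|\,(1+\|\mu-1\|_*).
\]
For large $|k|$ this implies \eqref{musmall}.
\end{proof}

\section{Main Equality}

Let $e_k=e^{i(kx-k^2y)}$, and let $\mu_0,\psi_0$ be the values of $\mu,\psi$ at $t=0$. Define
\begin{align*}
S(l,k)&=\pm\frac i{2\pi}\int\phi\,\mu_0(k)\,\frac{e_k}{e_l}\,dz\qquad(\pm\im k\ge\kappa_0),\\
\widetilde S(l,k)&=\pm\frac i{2\pi}\int\phi\,\overline{\mu_0(\bar l\,)}\,\frac{e_k}{e_l}\,dz\qquad(\pm\im l\ge\kappa_0).
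\end{align*}
Let $\Gamma_k$ be the path from $k$ up to $k+i$, and then horizontally to the right to infinity. In this section the constants $C$ may depend on $u$ and $t$.

\begin{theorem}\label{equality}
Fix $t\in(0,T]$. There is an entire function $g:\C\to L^2(Q)$ such that $\cL g(k)=0$ in $Q$ at time $t$, and $\|g(k)\|_2\le\exp(C\langle k\rangle^3)$ in each horizontal strip. At time $t$ it satisfies
\begin{align}
g(k)&=\psi(k)+\int_{\Gamma_k}\psi(l)\widetilde S(l,k)\,dl,&&b\ge\kappa_0,\label{upper}\\
g(k)&=\psi(k)+\int_k^ag(l)S(l,k)\,dl-r(k),&&b\le-\kappa_0.\label{lower}
\end{align}
Here $\|r(k)\|_{L^2(Q)}\le C_Q\|\phi\,\psi_0(k)\|_{6/5}$, and $C_Q$ depends only on $Q$.
\end{theorem}

\begin{proof}
{\bf Step 1. The upper half-plane.}
We call the line $y=-R$, $t=0$ the {\it initial line}. Given $f\in H^\infty(\R)$ on this line, solve $\cL\Psi=0$ at $t=0$, and then solve $\cM\Psi=0$ for each $y$. Both problems are well-posed by the energy method. Since $\cM\cL\Psi=0$, the result is a joint solution $Uf$. Both evolutions are skew-adjoint, so every joint solution with values in $H^\infty_x$ has $L^2_x$ norm independent of $(y,t)$. Thus $Uf$ is unique, and $U$ extends to a bounded map $L^2(\R)\to L^\infty_{y,t}L^2_x$.

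For real $k$ the same construction gives a joint solution $g(k)\in e^{\theta(k)}(1+H_x^\infty)$ which equals $e_k$ on the initial line. By uniqueness,
\begin{equation}\label{super}
U\Big[\int\varphi(l)e_l\,dl\Big]=\int\varphi(l)g(l)\,dl
\end{equation}
for bounded $\varphi$ with compact support in $\R$.

If $e^{\theta(k)}h$ is a joint solution, then along the segment $(-R+\tau(y+R),\tau t)$, $0\le\tau\le1$, of the $(y,t)$ plane we have
\begin{equation}\label{segment}
\partial_\tau h=i(y+R)(\partial_x^2+2ik\partial_x+u)h-t(\cM_k-\partial_t)h .
\end{equation}
The constant coefficient part of the right side has a symbol with real part
\[
b\,[\,2(y+R)\xi-24ta\xi-12t\xi^2\,].
\]
For $b\ge0$ this is at most $Cb\langle k\rangle^2$; this is Kato's observation \cite{Ka}. The variable first order coefficient is real. So for $b\ge0$ equation \eqref{segment} is well-posed in $1+H^n_x$ for every $n$. Solving it with $h=1$ at $\tau=0$ extends $g=e^\theta h$ to $b\ge0$, with $\|g(k)\|_{L^2(Q)}\le\exp(C\langle k\rangle^3)$. The coefficients are polynomials in $k$ and the solution lies in $1+H^\infty_x$, so we may differentiate in $k$. Thus $g$ is holomorphic for $b>0$ and $C^\infty$ for $b\ge0$.

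\medskip
\nd{\bf Step 2. Continuation at time zero.}
By \eqref{kernel} and Cauchy's theorem, for $\pm b>0$ the kernel of $e_kG_ke_k^{-1}$ is
\begin{equation}\label{cG}
\cG_k^\pm(x,y)=\pm\frac i{2\pi}\int_{\mp\infty\operatorname{sgn}y}^k e_l(x,y)\,dl ,
\end{equation}
with a path that starts along the real axis. This is entire in $k$. By van der Corput's lemma, $\cG^\pm_0$ and $G_k$ are $O(|y|^{-1/2})$, uniformly in $k$.

Let $D\subset\Omega_R$ be a compact rectangle containing the support of $\phi$. Then $\cG_k^\pm(\phi\,\cdot)$ is an entire family of compact operators on $C(D)$. By Lemma \ref{jost}, it does not have the eigenvalue $1$ when $\pm b\ge\kappa_0$. By the analytic Fredholm theorem,
\[
\cR^\pm(k)=(1-\cG_k^\pm(\phi\,\cdot))^{-1}
\]
is meromorphic on $\C$. For continuous $f$ on $\R^2$ we extend $\cR^\pm(k)f$ to $\R^2$ as $f+\cG^\pm_k(\phi\,\cR^\pm(k)f)$. For either sign,
\[
\psi_0(k)=\cR^\pm(k)e_k,\qquad S(l,k)=\pm\frac i{2\pi}\int\frac{\phi}{e_l}\,\cR^\pm(k)e_k,\qquad\widetilde S(l,k)=\pm\frac i{2\pi}\int\frac{\phi}{e_l}\,\cR^\pm(l)e_k .
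\]
The last identity holds because the transpose of $G_l$ is $f\mapsto\overline{G_{\bar l}\bar f}$. These formulas continue $\psi_0$, $S$ and $\widetilde S$ meromorphically. Note that $S$ is entire in $l$ and $\widetilde S$ is entire in $k$. Since $\partial_l\cG_l^\pm=\pm\frac i{2\pi}e_l$,
\begin{equation}\label{deriv}
\partial_l\,\cR^\pm(l)e_k=\psi_0(l)\widetilde S(l,k).
\end{equation}

From now until the end of Step 5 we take the lower sign. Let $|a|\to\infty$ with $b\le0$ bounded. Where $ay>0$, the phase in \eqref{kernel} has a monotone derivative of size at least $2|ay|-|x|$. So this part of the kernel tends to $0$ in $L^1_{loc}$. The part where $ay<0$ gives a Volterra operator in $y$ with kernel $O(|y|^{-1/2})$. Hence $(1-G_k(\phi\,\cdot))^{-1}$ is uniformly bounded on $C(D)$ for large $|a|$.

In particular $\cR^-$ has finitely many poles in $b\le0$. Let $d(k)$ be the polynomial with these zeros, counted with their orders. Then $d(\mu_0-1)=G_k(\phi\,d\mu_0)$ is holomorphic in $b<0$ with values in $\cB^0$. It is polynomially bounded in each strip $-\kappa\le b<0$.

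\medskip
\nd{\bf Step 3. Continuation of $\psi$ to the lower half-plane.}
Let $\Pi$ be the projection to $|\xi|\ge\Lambda$, and let $|k|<\Lambda/4$, $b<0$. We claim the smoothing estimate
\begin{equation}\label{ls}
\|\Pi G_kf\|_{\cB^0}\le C\Lambda^{-1/2}\|f\|_{L^1_xL^2_y}.
\end{equation}
By \eqref{kernel}, Plancherel's theorem and Minkowski's inequality, it reduces to
\[
\int_\Lambda^\infty\Big|\int_0^\infty e^{-iy(\xi^2+2k\xi)}f_0(y)\,dy\Big|^2d\xi\le C\Lambda^{-1}\|f_0\|_2^2
\]
and its analogue with $\xi$ and $y$ negative. The inner integral is a function in the Hardy space $H^2$ of a half-plane, evaluated at $\xi^2+2k\xi$. The real part of this point moves with speed at least $\Lambda$. So the image of $\Lambda\,d\xi$ is a Carleson measure of bounded norm, and Carleson's embedding theorem \cite[Chapter II]{Ga} gives \eqref{ls}.

By \eqref{ls} and Lemma \ref{smooth}, $\Pi G_k(u\,\cdot)$ has norm at most $1/2$ on $\cB^n$ once $\Lambda$ is large, depending on $n$ and $u$. For $b\le-\kappa_0$ the functions $F=\mu-1$ and $F^\flat=(1-\Pi)F$ therefore satisfy
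\[
F=(1-\Pi G_k(u\,\cdot))^{-1}(F^\flat+\Pi G_ku),\qquad
\partial_tF^\flat=-(1-\Pi)(\cM_k-\partial_t)(1+F).
\]
This is a linear inhomogeneous ordinary differential equation for $F^\flat$ in $\cB^n$. Its coefficients have norm $O(\Lambda^3)$, are continuous in $t$, and are holomorphic on the whole half-disc $|k|<\Lambda/4$, $b<0$. Its initial value was continued in Step 2. Since $\Lambda$ is arbitrarily large, $d(\mu-1)$ continues holomorphically to $b<0$, and
\begin{equation}\label{growth}
\|d(k)(\mu(k)-1)\|_{C([0,T];\cB^n)}\le\exp(C_{n,\kappa}\langle k\rangle^3),\qquad-\kappa\le b<0 .
\end{equation}
By analytic continuation, $\psi(k)$ is still a joint solution with initial value $\psi_0(k)$.

\medskip
\nd{\bf Step 4. Crossing the real axis.}
Let $k$ be real with $d(k)\ne0$, and let $k'\to k$ from below. By \eqref{growth} and the two Lax equations, the $\psi(k')$ are locally bounded and equicontinuous. Any limit point is a joint solution in $e^{\theta(k)}(1+H^\infty_x)$ with initial value $\psi_0(k)$. It therefore equals $g(k)+U[\psi_0(k)-e_k]$. So $\psi$ has continuous boundary values away from the zeros of $d$.

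By \eqref{cG}, $\psi_0(k)-e_k=\int_{-\infty}^ke_lS(l,k)\,dl$ on the initial line. Using \eqref{super}, we get for every real $a_1$
\begin{equation}\label{A}
\psi(k)=g(k)+\int_{a_1}^kg(l)S(l,k)\,dl+U\Big[\int_{-\infty}^{a_1}e_lS(l,k)\,dl\Big].
\end{equation}
The last term is meromorphic in $k\in\C$. By Plancherel's theorem and the Strichartz estimate for the Schr\"odinger equation, its norm in $L^2(Q)$ is at most
\begin{equation}\label{rbound}
C_Q\|S(\cdot,k)\|_{L^2(\R)}\le C_Q\|\phi\,\psi_0(k)\|_{6/5}.
\end{equation}
By Step 1 the right side of \eqref{A} is meromorphic for $b>0$. After multiplication by $d$ it is continuous up to the real axis. By Morera's theorem and \eqref{growth}, $\psi$ at time $t$ continues from the lower half-plane to a meromorphic function $\C\to L^2(Q)$. Its poles are among those of $\cR^-$.

\medskip
\nd{\bf Step 5. The function $g$ is entire.}
Let $a_1$ be real with $d(a_1)\ne0$, and put
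\[
\gamma(k)=\psi(k)-\int_{a_1}^k\psi(l)\widetilde S(l,k)\,dl .
\]
By \eqref{deriv}, $\gamma(k)=\cR^-(a_1)e_k$ at time zero, and this is entire in $k$. For real $k$ near $a_1$, the difference $\gamma(k)-g(k)$ is a joint solution with values in $H^\infty_x$. Hence
\begin{equation}\label{B}
g(k)=\gamma(k)-U\big[\cG^-_{a_1}(\phi\,\cR^-(a_1)e_k)\big].
\end{equation}
The last term is entire. So \eqref{B} continues $g$ along every path which avoids the poles of $\cR^-$.

Near a pole $k_*$, every branch of $\gamma$ has the form $A(k)+B(k)\log(k-k_*)$, with $A$ meromorphic and $B$ holomorphic. We must show that $B$ and the principal part of $A$ vanish. They do not depend on the branch. If $\im k_*\ge0$, they vanish because $g$ is $C^\infty$ on the closed upper half-plane.

Let $\im k_*<0$. Each Taylor coefficient of $B$, and each coefficient of the principal part of $A$, is a finite linear combination of Laurent coefficients of $\psi$ at $k_*$. The scalars in this combination do not depend on $(z,t)$. So each such coefficient is a joint solution $e^{\theta(k_*)}V$, where $V$ and all its $x$ derivatives are $O(\langle z\rangle^n)$ for some $n$. Moreover $V=0$ at time zero. Put $Z=\langle\ep z\rangle^{-n-2}V$. The equation $(P_{k_*}+u)V=0$ gives
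\[
2|\im k_*|\,\|Z_x\|_2\le\|P_{k_*}Z\|_2\le C\|Z\|_2+C\ep\|Z_x\|_2 ,
\]
so $\|Z_x\|_2\le C\|Z\|_2$ for small $\ep$. The equation $\cM_{k_*}V=0$ then gives, after integration by parts,
\[
\partial_t\|Z\|_2^2\le C(\|Z_x\|_2^2+\|Z\|_2^2)\le C\|Z\|_2^2 .
\]
Hence $V=0$ at all times, and $g$ is entire.

The equation $\cL g(k)=0$ and the identities \eqref{A}, \eqref{B} persist by analytic continuation. Taking $a_1=a$ in \eqref{A} and using \eqref{rbound} gives \eqref{lower}. Taking $a_1=a$ in \eqref{B} for large $|a|$, and using \eqref{growth} and the uniform resolvent bound of Step 2, gives the growth bound for $b\le0$.

\medskip
\nd{\bf Step 6. Proof of \eqref{upper}.}
We now take the upper sign, with $b\ge\kappa_0$ and $\psi$ as in Lemma \ref{jost}. For $\lambda>0$ let $k'=k+\lambda$ and
\[
h_\lambda=e^{-\theta(k)}\Big(\psi(k)+\int_k^{k'}\psi(l)\widetilde S(l,k)\,dl\Big).
\]
Then $h_\lambda\in1+H^\infty_x$, and it solves \eqref{segment}. By \eqref{deriv}, at time zero
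\[
h_\lambda-1=\frac{e_{k'}}{e_k}\,G_{k'}(\phi F),\qquad F=(1-G_{k'}(\phi\,\cdot))^{-1}\frac{e_k}{e_{k'}} .
\]
We have $|e_{k'}/e_k|=e^{2b\lambda y}$, and $\|F\|_{L^4(D)}\le C\max_De^{-2b\lambda y}$ by Lemma \ref{jost}. Since $D$ lies strictly above $y=-R$, we get $h_\lambda-1\to0$ in $L^2_x$ on the initial line as $\lambda\to\infty$. By Step 1, $e^{\theta(k)}h_\lambda\to g(k)$ in $L^2(Q)$ at time $t$. At that time $\psi(l)$ has Gaussian decay as $\re l\to\infty$ with $b\le\im l\le b+1$, while $\widetilde S(l,k)$ grows at most exponentially. So the path can be moved to $\Gamma_k$.
\end{proof}

\section{Estimate of error terms}

Fix $t\in[t_0,T]$ and put $h(k)=e^{-\theta(k)}g(k)$, so that $(P_k+u)h(k)=0$ in $Q$. The main equality becomes
\begin{align}
h(k)&=\mu(k)+\int_{\Gamma_k}c(l,k)\mu(l)\,dl,&&b\ge\kappa_0,\label{hup}\\
h(k)&=\mu(k)+\int_k^ac(l,k)h(l)\,dl-e^{-\theta(k)}r(k),&&b\le-\kappa_0.\label{hlow}
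\end{align}
In both cases the coefficient is a function of $z\in Q$ of the form
\[
c(l,k)=\pm\frac i{2\pi}\int\phi(z')\nu(z')e^{\vartheta(l)-\vartheta(k)}\,dz',\qquad\vartheta(k)=\theta(k;z-z',t),
\]
with $\|\nu-1\|_4\lesssim R^{1/2}$. On the vertical parts of the paths $l=k+i\tau$, where $0<\tau\le1$ in \eqref{hup} and $0<\tau\le|b|$ in \eqref{hlow}. We call the horizontal part of the integral in \eqref{hup}, and the last term in \eqref{hlow}, the {\it remainders}. Put $I(\tau)=R^{1/2}\tau^{-1/2}+R^{3/4}\tau^{-1/4}$. For fixed $\beta>0$,
\begin{equation}\label{Iint}
\int_0^\infty I(\tau)e^{-\beta N^2\tau}\,d\tau\lesssim N^{-1/2},\qquad N\ge R .
\end{equation}

\begin{lemma}\label{errors}
Let $|b|\ge\kappa_0$, and let $\tau$ be in the ranges above.

{\rm(a)} We have $\|c(k+i\tau,k)\|_{L^\infty(Q)}\lesssim I(\tau)e^{C\tau(R+|k|)^2}$, and the remainders are $O(e^{C(R+|k|)^3})$ in $L^2(Q)$.

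{\rm(b)} There are $C_0,\beta>0$ such that, if $a\ge C_0R$ and $|b|\le a/2$, then
\[
\|c(k+i\tau,k)\|_{C^n(Q)}\le C_nI(\tau)e^{-\beta a^2\tau}\qquad\text{for all }n,
\]
and the remainders are $O(e^{-\beta a^2})$ in $L^2(Q)$.
\end{lemma}

\begin{proof}
For $z\in Q$ and $z'\in\Omega_R$ write $z-z'=(X,Y)$ and $w=R^2-x'>0$. Then $|X-w|\le2R^2$, $|Y|\le2R$, and
\begin{equation}\label{phase}
\re\vartheta(a+ib)=-b\,(X-2aY+12ta^2-4tb^2).
\end{equation}
H\"older's inequality on $\Omega_R$ gives
\begin{equation}\label{holder}
\int|\phi\nu|e^{-\tau w}\,dz'\lesssim I(\tau),\qquad\|\phi\nu e^{-w}\|_{6/5}\lesssim R .
\end{equation}
Note also that $e^{-\theta(k;z,t)}e_k(z')=e^{-\vartheta(k)}$. So, by the bound for $r$, the last term of \eqref{hlow} is at most a constant times $\|\phi\nu\sup_{z\in Q}|e^{-\vartheta(k)}|\,\|_{6/5}$ in $L^2(Q)$.

By \eqref{phase} we have
\begin{align*}
\re(\vartheta(k+i\tau)-\vartheta(k))&\le-\tau w+C\tau(R+|k|)^2,\\
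\re(\vartheta(l)-\vartheta(k))&\le-w-t(\re l)^2+C(R+|k|)^3&&(b\ge1,\ \im l=b+1),\\
-\re\vartheta(k)&\le-w+C(R+|k|)^3&&(b\le-1).
\end{align*}
Together with \eqref{holder} and \eqref{mu4}, these prove (a).

In the region $a\ge C_0R$, $|b|\le2a/3$, with $C_0$ large, \eqref{phase} gives
\[
\partial_b\re\vartheta\le-w-t_0a^2,\qquad\text{and}\qquad\partial_a\re\vartheta\le-1\quad\text{if }b\ge1 .
\]
Also $\re\vartheta=0$ for $b=0$. So under the assumptions of (b) the three right sides above may be replaced by
\[
-\tau(w+t_0a^2),\qquad-w-t_0a^2-(\re l-a),\qquad-w-t_0a^2 ,
\]
where $l\in\Gamma_k$. Each $z$ derivative of $c(k+i\tau,k)$ brings a factor $O(a\tau)$, which is absorbed by $e^{-t_0a^2\tau/2}$. This proves (b).
\end{proof}

\begin{theorem}\label{hbound}
There is $C$ such that $\|h(k)-1\|_{(|k|)}\lesssim|k|^{-1/5}$ for $a\ge CR$, $|b|\le a/2$.
\end{theorem}

\begin{proof}
Let $N\ge CR$ with $C$ large, and let $\kappa=N^{2/3}$. We prove the bound on the line $a=N$. On the strip $|b|\le\kappa$ we use the weight
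\[
W(k)=\exp\Big(-\cosh\frac{k-N+2i\kappa}{3\kappa}\Big).
\]
With $\Theta=\cosh\frac{a-N}{3\kappa}$ we have $\log|W|=-\Theta\cos\frac{b+2\kappa}{3\kappa}$. Therefore
\[
e^{-\Theta}\le|W|\le e^{-\Theta/2},\qquad\partial_b\log|W|\ge\frac{\Theta}{10\kappa}.
\]
Call $k$ {\it near} if $|a-N|\le N/2$, and {\it far} otherwise. At far points $|a-N|\ge(N+|a|)/5$, so $\Theta\ge(N+|a|)^{10}$ for large $N$.

By the growth bound in Theorem \ref{equality}, $W(h-1)$ tends to zero at both ends of the strip. So
\[
B=\sup_{|b|\le\kappa}|W(k)|\,\|h(k)-1\|_{(N)}
\]
is finite, and by the maximum principle it is the supremum over the lines $b=\pm\kappa$.

On $b=\kappa$ we use \eqref{hup}. At near points, \eqref{musmall}, \eqref{Iint} and Lemma \ref{errors}(b) give $\|h-1\|_{(N)}\lesssim N^{-1/5}$. At far points, \eqref{mu4} and Lemma \ref{errors}(a) give $\|h-1\|_{(N)}\le e^{C(N+|a|)^3}$, so $|W|\,\|h-1\|_{(N)}\lesssim N^{-1}$.

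On $b=-\kappa$ we use \eqref{hlow}. Treating $\mu-1$ and the remainder in the same way, we get
\[
|W(k)|\,\|h(k)-1\|_{(N)}\le CN^{-1/5}+(1+B)\int_0^\kappa\|c(k+i\tau,k)\|_\infty\,e^{-\tau\Theta/10\kappa}\,d\tau .
\]
The integral is $O(N^{-1/2})$ by \eqref{Iint}. Here we use Lemma \ref{errors}(b) at near points, and Lemma \ref{errors}(a) and the size of $\Theta$ at far points.

Thus $B\lesssim N^{-1/5}+N^{-1/2}B$, and so $B\lesssim N^{-1/5}$. Since $|W|\ge e^{-1}$ on $a=N$, the bound follows for $|b|\le\kappa$. For $\kappa\le b\le N/2$ it follows directly from \eqref{hup}. Finally, let $B'$ be the supremum of $\|h-1\|_{(N)}$ over $a=N$, $-N/2\le b\le0$. Using \eqref{hlow} for $b\le-\kappa$, we get $B'\lesssim N^{-1/5}+N^{-1/2}(1+B')$. This completes the proof.
\end{proof}

The function $u(x,-y,t)$ is also a solution satisfying \eqref{standing}. If $F$ solves $(P_k+u(x,-y,t))F=0$, then $\overline{F(x,-y)}$ is annihilated by $P_{-\bar k}+u$. This operation takes Jost solutions to Jost solutions, and $k\mapsto-\bar k$ commutes with $k\mapsto k+i\tau$. So we obtain a second holomorphic family $h^\sharp$, with the same properties for $a<0$. Let $F_1,\dots,F_4$ denote $h,\mu,h^\sharp,\mu$ on the sectors
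\[
\Sigma_1=\{|b|\le a/2\},\quad\Sigma_2=\{b\ge|a|/4\},\quad\Sigma_3=-\Sigma_1,\quad\Sigma_4=-\Sigma_2 ,
\]
and put $\delta=1/5$. We have shown the following for $|k|\ge CR$. Each $F_j$ is holomorphic on $\Sigma_j$, and
\begin{equation}\label{Fj}
(P_k+u)F_j(k)=0\ \text{ in }Q,\qquad\|F_j(k)-1\|_{(|k|)}\lesssim|k|^{-\delta}.
\end{equation}
On the overlap of two sectors, \eqref{hup}, \eqref{hlow}, \eqref{Iint} and Lemma \ref{errors}(b) give
\begin{equation}\label{jump}
\begin{gathered}
F_j(k)-F_{j'}(k)=\int_0^1c_\tau\,F_{j''}(k+i\tau)\,d\tau+O_{L^2(Q)}(e^{-|k|}),\\
\int_0^1\|c_\tau\|_{C^n(Q)}\,d\tau\le C_n|k|^{-\delta}\qquad\text{for all }n .
\end{gathered}
\end{equation}
Here $c_\tau$ depends on $k$, and $j''$ is one of $j,j'$, with $k+i\tau\in\Sigma_{j''}$ for $0\le\tau\le1$.

\section{An a priori estimate}

We now deduce the frequency bound. The proof uses only \eqref{Fj}, \eqref{jump}, the bound $\|u(t)\|_2\le M$, and the fact that $u$ is real.

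\begin{theorem}\label{apriori}
For every $n$ and every real $\chi\in C_0^\infty(Q)$ there is $C=C(n,\chi,M,t_0,T,Q)$ such that, under the assumptions \eqref{standing},
\[
\|\widehat{\chi u(t)}\|_{L^2([\zeta]\ge N)}\le CN^{-n}\qquad\text{for }N\ge CR,\quad t_0\le t\le T .
\]
\end{theorem}

\begin{proof}
Fix $t$ and let $A_N=\{N\le[\zeta]\le2N\}$. For $\sigma=-2,\,-2+\delta,\,-2+2\delta,\dots$ we prove the following statement by induction.

\medskip
\nd$(H_\sigma)$ {\it For every real $\chi\in C_0^\infty(Q)$ and every $\ep>0$ there is $C$ such that, for $N\ge CR$,}
\begin{align}
\|\widehat{\chi u}\|_{L^2([\zeta]\ge N)}&\le CN^{-\sigma},\label{H1}\\
\|\widehat{\chi F_j(k)}\|_{L^2(A_N)}&\le CN^{-2-\sigma}\qquad(k\in\Sigma_j,\ |k|\ge\ep N).\label{H2}
\end{align}

The statement $(H_{-2})$ follows from the $L^2$ bounds. Assume $(H_\sigma)$. Fix $\chi$ and $\ep<1/20$, and choose a real $\widetilde\chi\in C_0^\infty(Q)$ equal to $1$ on the support of $\chi$. Constants may now depend on $\sigma,\chi,\ep$, and $N/R$ is large in terms of them. Put $f_j(k)=\chi(F_j(k)-1)$. Since $\widehat\chi$ decays rapidly, $f_j$ also satisfies \eqref{H2}. We shall use that $[\zeta]$ is subadditive and that $\{[\zeta]\le N\}$ has measure $O(N^3)$.

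\medskip
\nd{\bf Step 1. The linearized equation.} We claim that
\begin{equation}\label{lin}
\|p_k\widehat{f_j(k)}-\widehat{\chi u}\|_{L^2(A_N)}\lesssim N^{-\sigma-\delta},\qquad k\in\Sigma_j,\ |k|=2\ep N .
\end{equation}
By \eqref{Fj},
\[
P_kf_j+\chi u=-uf_j+2\partial_x\big(\chi_x(F_j-1)\big)+(i\chi_y-\chi_{xx}+2ik\chi_x)(F_j-1).
\]
By \eqref{H2}, the last two terms contribute $O(N^{-1-\sigma})$. Write $\widetilde\chi u=u'+u''$, where $\widehat{u'}$ is the restriction of $\widehat{\widetilde\chi u}$ to $[\zeta]\le N/2$. Then $\|\widehat{u'}\|_1\lesssim N^{3/2}$, and only the frequencies $N/2\le[\zeta]\le3N$ of $f_j$ contribute to $\widehat{u'f_j}$ on $A_N$. So $u'f_j$ contributes $O(N^{-1/2-\sigma})$. For the remaining term we use $\|\widehat f\|_{L^2(A_N)}\lesssim\min(\|f\|_2,N^{3/2}\|f\|_1)$. With \eqref{H1} and \eqref{Fj} this gives
\[
\|\widehat{u''f_j}\|_{L^2(A_N)}\lesssim\|u''\|_2\,\|F_j-1\|_{(N)}\lesssim N^{-\sigma-\delta},
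\]
and \eqref{lin} follows.

\medskip
\nd{\bf Step 2. Gluing the sectors.} Let $c$ be smooth on $Q$, and let $n_1$ be large in terms of $\sigma$. Write $c\chi F_j=(c\chi)(\widetilde\chi F_j)$ and split $\widehat{c\chi}$ at $[\zeta]=N/2$. By \eqref{H2},
\[
\|\widehat{c\chi F_j(k)}\|_{L^2(A_N)}\lesssim\|c\|_{C^{n_1}(Q)}N^{-2-\sigma},\qquad k\in\Sigma_j,\ |k|\ge\ep N/2 .
\]
So on the overlaps \eqref{jump} gives
\[
\|\widehat{f_j(k)}-\widehat{f_{j'}(k)}\|_{L^2(A_N)}\lesssim|k|^{-\delta}N^{-2-\sigma},\qquad|k|\ge\ep N .
\]
Let $\omega_j(\arg k)$ be a smooth partition of unity subordinate to the sectors. Regard $f(k)=\sum\omega_j\widehat{f_j(k)}$ as a function with values in $L^2(A_N)$. Since $\sum\bar\partial\omega_j=0$, we have $\|\bar\partial f(k)\|\lesssim|k|^{-1-\delta}N^{-2-\sigma}$. With $dA$ the area measure, put
\[
J(k)=f(k)-\frac1\pi\int_{|l|>\ep N}\frac{\bar\partial f(l)}{k-l}\,dA(l).
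\]
Then $J$ is holomorphic for $|k|>\ep N$. We have $\int_\C|l|^{-1-\delta}|k-l|^{-1}dA(l)=C|k|^{-\delta}$. By this and \eqref{Fj}, $J(k)\to0$ as $k\to\infty$, and
\begin{equation}\label{glue}
\|J(k)-\widehat{f_j(k)}\|_{L^2(A_N)}\lesssim N^{-2-\sigma-\delta},\qquad k\in\Sigma_j,\ |k|>\ep N .
\end{equation}

\medskip
\nd{\bf Step 3. Ellipticity.} For almost every $\zeta\in A_N$, the Laurent series of $J$ defines a scalar holomorphic function $J(k,\zeta)$ on $|k|>\ep N$ which vanishes at infinity. Since $p_k$ is affine in $k$, the function
\[
\mathcal E(k,\zeta)=p_k(\zeta)J(k,\zeta)-\widehat{\chi u}(\zeta)
\]
is holomorphic there and at infinity. On the circle $|k|=2\ep N$ we have $|p_k|\lesssim N^2$, so \eqref{lin} and \eqref{glue} give $\|\mathcal E(k)\|_{L^2(A_N)}\lesssim N^{-\sigma-\delta}$. By Poisson's formula,
\[
\mathcal E^*(\zeta)=\sup_{|k|\ge3\ep N}|\mathcal E(k,\zeta)|
\]
is at most a constant times the mean of $|\mathcal E(\cdot,\zeta)|$ over that circle. Hence $\|\mathcal E^*\|_{L^2(A_N)}\lesssim N^{-\sigma-\delta}$.

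Let $\zeta\in A_N$ with $\eta\ge0$ and $\xi\ne0$. Then $p_k(\zeta)$ vanishes at $k=-(\eta+\xi^2)/2\xi$, and there $|k|\ge[\zeta]/4\ge3\ep N$. Evaluating $\mathcal E$ at this point gives $|\widehat{\chi u}(\zeta)|\le\mathcal E^*(\zeta)$. Since $\chi u$ is real, $|\widehat{\chi u}|$ is even. Therefore
\begin{equation}\label{ugain}
\|\widehat{\chi u}\|_{L^2(A_N)}\lesssim N^{-\sigma-\delta}.
\end{equation}
If $\sigma+\delta>0$, summation over dyadic multiples of $N$ gives \eqref{H1} with $\sigma+\delta$ in place of $\sigma$. Otherwise that inequality is trivial.

Next, $|p_k(\zeta)|\ge\big|\,|\eta+\xi^2|-2|k||\xi|\,\big|$. So for each $\zeta\in A_N$ we have
\[
|p_k(\zeta)|\gtrsim|\eta+\xi^2|+N|\xi|\gtrsim N^2
\]
on the whole of at least one of the circles $|k|=3\ep N$ and $|k|=4\ep N$. The maximum principle outside that circle gives
\[
|J(k,\zeta)|\lesssim N^{-2}\big(\mathcal E^*(\zeta)+|\widehat{\chi u}(\zeta)|\big),\qquad|k|\ge4\ep N .
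\]
With \eqref{ugain} and \eqref{glue}, this proves \eqref{H2} with $\sigma+\delta$ and $4\ep$ in place of $\sigma$ and $\ep$. Since $\ep$ is arbitrarily small, $(H_{\sigma+\delta})$ holds.
\end{proof}

\section{Main Theorem}

We can now state and prove the main result. The case $s=1$ is the Gain of Regularity Theorem.

\begin{theorem}[Main Theorem]\label{main}
Let $1/2<s\le1$, and let $u\in C([0,T];H^{s,0})$ solve \eqref{kp}--\eqref{data}. Suppose that $\rho^m\phi\in L^2(\R^2)$ for some $m>0$. Then for all $t_0\in(0,T]$ and $\chi\in C_0^\infty(\R^2)$,
\[
\sup_{t_0\le t\le T}\int_{\R^2}\langle\xi\rangle^{2(s-1)}\big(1+|\xi|+|\eta|^{1/2}\big)^{2m}\,|\widehat{\chi u(t)}|^2\,d\xi\,d\eta<\infty .
\]
In particular, if $\rho^m\phi\in L^2$ for all $m$, then $u(t)\in C^\infty(\R^2)$ for $0<t\le T$.
\end{theorem}

\begin{proof}
We may take $\chi$ real. Apply Theorem \ref{wp}(a) finitely many times, with $A=1+\sup_t\|u(t)\|_{H^{s,0}}$. We find a neighborhood $\mathcal V$ of $\phi$ in $H^{s,0}$ such that for $\widetilde\phi\in\mathcal V$ the solution $\widetilde u$ exists on $[0,T]$ and
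\begin{equation}\label{lip}
\sup_{0\le t\le T}\|u(t)-\widetilde u(t)\|_{H^{s-1,0}}\le C\|\phi-\widetilde\phi\|_2 .
\end{equation}
Let $q:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$. Put
\[
\phi_R=q(x/R^2)\,q(|y|/R)\,\phi .
\]
Then $\phi_R\to\phi$ in $H^{s,0}$ as $R\to\infty$, and $\|\phi-\phi_R\|_2\le\|\phi\|_{L^2(\rho\ge R/4)}$.

The function $\phi_R$ is a limit in $H^{s,0}$ of functions $f\in C_0^\infty(\Omega_R)$. Take $q_1\in C_0^\infty(-\infty,0)$ with integral $1$. Then $f-\ep q_1(\ep x)\int f\,dx$ lies in $\partial_xC_0^\infty(\Omega_R)$, and tends to $f$ in $H^{1,0}$ as $\ep\to0$. So for all $R\ge R_0$ we can choose
\[
\widetilde\phi\in\mathcal V\cap\partial_xC_0^\infty(\Omega_R)\qquad\text{with}\qquad\|\widetilde\phi-\phi_R\|_2\le R^{-m-1}.
\]

Apply Theorem \ref{apriori} to $\widetilde u$, with $M=1+\|\phi\|_2$ and $n\ge m+1$. Multiplication by $\chi$ is bounded on $H^{s-1,0}$, so with \eqref{lip} we obtain
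\[
\int_{[\zeta]\ge CR}\langle\xi\rangle^{2(s-1)}|\widehat{\chi u(t)}|^2\,d\zeta\le C\int_{\rho\ge R/4}\phi^2\,dz+CR^{-2m-2}
\]
for $R\ge R_0$ and $t_0\le t\le T$. Multiply by $R^{2m-1}$ and integrate over $R\ge R_0$. By Fubini's theorem,
\[
\int_{[\zeta]\ge2CR_0}\langle\xi\rangle^{2(s-1)}[\zeta]^{2m}|\widehat{\chi u(t)}|^2\,d\zeta\le C\big(1+\|\rho^m\phi\|_2^2\big).
\]
The remaining frequencies are controlled by $\|u(t)\|_2$.
\end{proof}

It remains to show that the result is optimal for the nonlinear equation.

\begin{theorem}[Optimality]\label{sharp}
Let $m\ge1$ and $t_*>0$. For each of the following statements there is $\phi\in E^1$, with $\rho^m\phi\in L^2$, for which it holds for all $n$, all $m'>m$ and all nonzero $\chi\in C_0^\infty(\R^2)$.

{\rm(a)} $|y|^n\phi\in L^2$, and $\chi u(t_*)\notin H^{m',0}$.

{\rm(b)} $x_+^n\phi\in L^2$, and $\chi u(t_*)$ belongs to neither $H^{m',0}$ nor $H^{0,m'/2}$.
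\end{theorem}

\begin{proof}
Take $\lambda=0$ for (a) and $\lambda=2$ for (b), and let $\zeta_N=(N,\lambda N^2)$. Fix a real $\varphi\ne0$ with $\widehat\varphi\in C_0^\infty$. For large $N$, let $\ell_N$ be the solution of the linear KP-I equation which equals $\varphi(z)\cos(\zeta_N\cdot z)$ at time $t_*$.

The dispersion relation is $\omega=\xi^3+3\eta^2/\xi$. Within a bounded distance of $\zeta_N$ we have $|\omega_\xi|\sim N^2$. There the derivatives of $\omega$ of order at least two are $O(N)$, and those involving $\eta$ are $O(1)$. Hence, for $0\le t\le t_*$ and all $n$,
\begin{equation}\label{packet}
\|(x-x_N)^n\ell_N\|_2\le C_nN^n,\qquad\|(y-y_N)^n\ell_N\|_2\le C_n,
\end{equation}
where $(x_N,y_N)=(t_*-t)(3(1-\lambda^2)N^2,\,6\lambda N)$. Also $\|\ell_N\|_\infty\le C$, and Plancherel's theorem in $(y,t)$ gives $\|\ell_N\|_{L^\infty_xL^2_{y,t}}\le CN^{-1}$. The same bounds hold for $N^{-j}\partial_x^j\ell_N$.

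Let $w$ be a solution with data in $\partial_xH^\infty$. By Lemma \ref{smooth}, $w,w_x\in L^2_xL^\infty_{y,t}$ on $[0,t_*]$. We claim that
\[
\|\partial_x(w\ell_N)\|_{L^1([0,t_*];L^2)}\to0\qquad\text{as }N\to\infty .
\]
The term $w_x\ell_N$ is $O(N^{-1})$ in $L^2_{z,t}$. The term $w\,\partial_x\ell_N$ is bounded in $L^2_{z,t}$, and its part in $|x|>N$ tends to zero in that norm. Its part in $|t-t_*|\le N^{-1/2}$ is $O(N^{-1/4})$ in $L^1_tL^2_z$ by the Cauchy--Schwarz inequality. The remaining part tends to zero by \eqref{packet}. This proves the claim.

Let $\ep_N=N^{-m}/\log N$, so that $N\ep_N\to0$. Then $w+\ep_N\ell_N$ solves \eqref{kp} up to an error which is $o(\ep_N)$ in $L^1_tL^2_z$, and its $x$ derivative is uniformly bounded. By the $L^2$ energy estimate for differences, the solution with data $w(0)+\ep_N\ell_N(0)$ equals $w+\ep_N\ell_N+o(\ep_N)$ in $L^2$ at time $t_*$.

Now let $\phi=\sum_j\ep_{N_j}\ell_{N_j}(0)$, and let $u_j$ be the solution whose data are the $j$th partial sum. We require $N_j\ge\exp(2^j)$. Then the series converges in $E^1$, and $\phi$ has the stated decay by \eqref{packet}. By Theorem \ref{wp}(b), $u_j\to u$. The energy estimate for differences therefore gives
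\[
\|u(t_*)-u_j(t_*)\|_2\le C(u_j)\sum_{i>j}\ep_{N_i}.
\]
Choosing each $N_j$ large enough in terms of the previous ones, we obtain
\[
u(t_*)=u_{j-1}(t_*)+\ep_{N_j}\varphi\cos(\zeta_{N_j}\cdot z)+o_{L^2}(\ep_{N_j}),\qquad\|u_{j-1}(t_*)\|_{H^{m+2}}\le N_j .
\]
Since $\varphi$ is analytic, $\chi\varphi\ne0$. Its Fourier transform is then a nonzero analytic function, so it does not vanish identically on the unit disc. It follows that
\[
\|\widehat{\chi u(t_*)}\|_{L^2(|\zeta-\zeta_{N_j}|\le1)}\ge c_\chi\,N_j^{-m}/\log N_j
\]
for large $j$. This proves both assertions.
\end{proof}

For $m=2L$ and $L\ge3$, the data constructed for (b) satisfy $\phi\in H^L$, $\phi_{xxx},\partial_x^{-1}\phi_{yy}\in H^1$ and $x_+^n\partial_x^L\phi\in L^2$ for all $n$. This justifies Remark (3).

\end{document}
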